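# Higher order Osserman and Szabó tensors in arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey and Stavrov proved that Lorentzian $k$-Osserman manifolds have constant curvature and that Lorentzian Szabó tensors vanish. We prove rigidity theorems of both kinds in every signature. For $2\le k\le m-2$, a connected $k$-Osserman manifold of dimension $m$ has constant curvature or is Ricci flat. The Szabó operator of every Szabó tensor is nilpotent. A tensor that is both spacelike and timelike Jordan Szabó vanishes. In contrast, nonzero spacelike Jordan Szabó tensors exist, which disproves a conjecture of Gilkey, Ivanova and Stavrov.

## 1. Introduction

Let $V$ be a real vector space of dimension $m=p+q\ge3$ with an inner product of signature $(p,q)$, where $p$ counts the negative directions. Put $Q(x)=\langle x,x\rangle$ and $S^\pm=\{Q=\pm1\}$. Let $R$ and $\nabla R$ be tensors with the algebraic symmetries of the Riemann tensor and of its covariant derivative. The Jacobi and Szabó operators are defined by
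$$\langle J(x)y,w\rangle=R(y,x,x,w),\qquad \langle S(x)y,w\rangle=\nabla R(y,x,x,w;x).$$
Both are self-adjoint and annihilate $x$. They determine $R$ and $\nabla R$ respectively (for $\nabla R$, see [GS, Lemma 3.2]).

For a nondegenerate $k$-plane $\sigma$ with orthonormal basis $e_i$, put $J(\sigma)=\sum Q(e_i)J(e_i)$. The tensor $R$ is *$k$-Osserman* if the characteristic polynomial of $J(\sigma)$ is independent of $\sigma$.

The tensor $\nabla R$ is *Szabó* if the eigenvalues of $S(x)$ are constant on $S^+$ and on $S^-$. It is *spacelike* (resp. *timelike*) *Jordan Szabó* if the Jordan form of $S(x)$ is constant on $S^+$ (resp. $S^-$).

### Previous results

For $2\le k\le m-2$, a $k$-Osserman manifold has constant curvature if it is Riemannian (Gilkey [G], who also classified the Riemannian algebraic tensors) or Lorentzian (Gilkey–Stavrov [GS]). Signature $(2,2)$ is treated in [BCG]. For all $p,q\ge2$ there are nonflat Ricci-flat examples [GIZ]. I know of no earlier rigidity theorem for this condition that covers all signatures.

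Szabó tensors vanish in Riemannian signature [Sz] and in Lorentzian signature [GS]. In general, their operator $S(x)$ is nilpotent for *null* $x$ [GS]. Gilkey, Ivanova and Stavrov [GIS] showed that its spectrum on $S^\pm$ lies in $\mathbb R\cup i\mathbb R$, and on a specified one of these axes if $p\ne q$.

They also conjectured that spacelike Jordan Szabó tensors vanish, and proved this for $p<q$ with $q$ odd. For $q\equiv2\pmod 4$ and $p<q-1$ they proved vanishing if the Jordan form is also constant on timelike and on null vectors. Stavrov [St] used the Szabó operator to prove vanishing for locally isotropic manifolds when $p=q\ne2,4,8$, or when $p\ne q$ and $\max(p,q)\ge11$. The conjecture is recorded as open in [DFGG].

### New results

For a skew-adjoint $\varphi$, put $\omega(x,y)=\langle\varphi x,y\rangle$ and
$$R_\varphi(x,y,z,w)=\tfrac13\big[\omega(y,z)\omega(x,w)-\omega(x,z)\omega(y,w)-2\omega(x,y)\omega(z,w)\big].$$
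This curvature tensor has $J(x)y=\langle\varphi x,y\rangle\varphi x$.

**Theorem A.** *Let $R$ be $k$-Osserman, with $2\le k\le m-2$, in any signature. Then one of the following holds.*

1. *$R$ has nonzero constant sectional curvature.*
2. *$R=\lambda R_\varphi$ with $\lambda\neq0$ and $\varphi^2=\pm I$.*
3. *$R$ is Ricci flat, and $\operatorname{tr}(J(x)J(y))=0$ for all $x,y$.*

*Conversely, the tensors in (1) and (2) are $k$-Osserman for every $k$.*

**Theorem B.** *Let $M$ be a connected pseudo-Riemannian manifold whose curvature is $k$-Osserman at each point, with $2\le k\le m-2$. Then $M$ has constant sectional curvature, or it is Ricci flat and satisfies A(3) everywhere.*

**Theorem C.** *In any signature, $\nabla R$ is Szabó if and only if $S(x)$ is nilpotent for every $x$.*

**Theorem D.** *Let $q\ge1$.*

1. *If $\nabla R\ne0$ is spacelike Jordan Szabó, then $p>q\ge2$, and the Jordan blocks of $S(x)$, $x\in S^+$, all have size $1$ or $3$.*
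2. *For even $q$, such a tensor exists if and only if $p>q$.*
3. *For odd $q\geq3$, its existence requires $p\ge q-1+2^{\lceil\log_2q\rceil}$.*
4. *If $q\ge2$ and $p\ge3q-3$, there is a metric of signature $(p,q)$ on $\mathbb R^m$ for which $S(x)$ has the same nonzero Jordan form for all unit spacelike vectors at all points.*

The bounds in (3) and (4) agree when $q-1$ is a power of $2$. The smallest counterexample to the conjecture has signature $(3,2)$. Applying (1) to the metric and to its negative gives:

**Corollary.** *In every signature, a tensor that is both spacelike and timelike Jordan Szabó is zero.*

If $p\le1$, then $x^\perp$ is definite for an open set of $x$. So A(3) forces $R=0$, and nilpotency forces $S=0$. Thus Theorems B and C contain the Riemannian and Lorentzian rigidity theorems quoted above. Complex space forms show that Theorem B fails for $k=1$ and $k=m-1$. I do not classify the tensors in A(3), and for general odd $q$ a gap remains between D(3) and D(4).

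## 2. Preliminaries

We extend all tensors complex multilinearly to $V_{\mathbb C}$. Fix a real form $V_0\subset V_{\mathbb C}$ on which the inner product is positive definite. We use three elementary facts.

* A real bundle with a symmetric form of constant rank, over a compact connected base, has a maximal positive definite subbundle.
* In a real inner product space, orthogonal projection onto a maximal positive subspace is injective on every positive semidefinite subspace.
* On a nondegenerate complex space of dimension $d$, the form $\operatorname{Re}\langle\,,\rangle$ has signature $(d,d)$.

Over a real projective space, $L$ is the tautological line bundle and $\theta=w_1(L)$.

A *null pair* is a pair $x,y\in V_{\mathbb C}$ with $Q(x)=Q(y)=\langle x,y\rangle=0$.

**Lemma 1.** *Let $m\ge4$. Linearly independent null pairs are dense among null pairs. A polynomial of bidegree $(2,2)$ that vanishes on them has the form*
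$$\langle x,y\rangle\langle Dx,y\rangle+\langle Bx,x\rangle Q(y)+Q(x)\langle Fy,y\rangle,$$
*with $D$ linear and $B,F$ self-adjoint.*

*Proof.* The three defining equations have independent differentials at independent pairs. The dependent null pairs form a set of dimension $m<2m-3$, so they contain no irreducible component. The equations therefore define a generically reduced complete intersection. This is Cohen–Macaulay, hence reduced. So the polynomial lies in the ideal generated by the equations, and we take the part of bidegree $(2,2)$. ∎

**Lemma 2.** *Let $0<l<n$. A symmetric form on an $n$-dimensional complex inner product space that has the same trace on all nondegenerate $l$-planes is a multiple of the inner product.*

*Proof.* Comparing coordinate $l$-planes shows that its diagonal entries in any orthonormal basis are equal. Each is then $1/n$ times the full trace. ∎

## 3. Proof of Theorem A

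We work over $\mathbb C$. Let $\mathcal S$ be the space of self-adjoint operators on $V_{\mathbb C}$, with inner product $\operatorname{tr}XY$, and let $\mathcal S_0$ be its traceless part. Write
$$X\circ Y=\tfrac12(XY+YX),\qquad (x\odot y)v=\tfrac12(\langle x,v\rangle y+\langle y,v\rangle x),\qquad \hat x=x\odot x.$$
There is a unique linear map $\Phi:\mathcal S\to\mathcal S$ with $\Phi(\hat x)=J(x)$. It is self-adjoint, because $\operatorname{tr}(J(x)\hat y)=R(y,x,x,y)$. Differentiating $J(x)x=0$ gives
$$\Phi(x\odot w)x=-\tfrac12J(x)w.\tag{1}$$

We have $J(\sigma)=\Phi(P_\sigma)$, where $P_\sigma$ is the orthogonal projector onto $\sigma$. By analytic continuation, its characteristic polynomial is constant on all nondegenerate complex $k$-planes. Lemma 2, applied to the Ricci tensor, gives $\Phi(I)=\rho I$ for a scalar $\rho$. Hence $\Phi$ preserves $\mathcal S_0$. Passing to orthogonal complements, we may assume $k\le m/2$.

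Let $x,y$ be an independent null pair. Choose a null pair $x',y'$ with $\langle x,x'\rangle=\langle y,y'\rangle=\frac12$ and $\langle x,y'\rangle=\langle y,x'\rangle=0$. Let $U=\{x,y,x',y'\}^\perp$, and let $\tau\subset U$ be any nondegenerate $(k-2)$-plane. For $s,t\ne0$,
$$P(s,t)=s\hat x+2x\odot x'+s^{-1}\widehat{x'}+t\hat y+2y\odot y'+t^{-1}\widehat{y'}+P_\tau\tag{2}$$
is an orthogonal projector of rank $k$. For $j\geq 1$ the Laurent polynomial $\operatorname{tr}\Phi(P(s,t))^j$ is constant, so its part of total degree $j$ vanishes. With Lemma 1, this gives a two-vector version of [GS, Theorem 1.1]:
$$sJ(x)+tJ(y)\ \text{ is nilpotent for every null pair and all } s,t.\tag{3}$$

### Step 1. $\Phi^2$ is scalar on $\mathcal S_0$

By (3), $\operatorname{tr}J(x)J(y)$ vanishes on null pairs. Apply Lemma 1 and symmetrize in $x,y$. This gives $A\in\mathcal S$ with
$$\Phi^2X=A\circ X-\tfrac1m\operatorname{tr}(AX)I\qquad(X\in\mathcal S_0).\tag{4}$$

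Fix a null $x\ne0$ and put $N=J(x)$. For $j\ge1$ and null $y\in x^\perp$, (3) gives $\langle\Phi(N^j)y,y\rangle=\operatorname{tr}N^jJ(y)=0$. The quadratic form $Q|_{x^\perp}$ has rank $m-2\ge2$, so it is square-free. Hence the form of $\Phi(N^j)$ on $x^\perp$ is a multiple of $Q$. Since $\Phi(N^j)$ is traceless, there are vectors $w_j$ with
$$\Phi(N^j)=x\odot w_j-\frac{s_j}{m}I,\qquad s_j=\langle x,w_j\rangle.\tag{5}$$
By (4) with $X=\hat x$, we may take $w_1=Ax$. Pairing two of the equations (5) and using (4) gives
$$\left(\tfrac12-\tfrac1m\right)s_is_j=\operatorname{tr}(AN^{i+j}).\tag{6}$$
Thus $s_j=0$ for large $j$, and $s_j^2=s_{j-1}s_{j+1}$ for $j\ge2$. By downward induction, $s_j=0$ for all $j\ge2$.

Now apply $\Phi$ to (5) and evaluate at $x$. By (1) and (4),
$$\tfrac12N^jAx-\tfrac1m\operatorname{tr}(AN^j)x=-\tfrac12Nw_j-\tfrac{\rho s_j}{m}x.$$
For $j=1$ this says $NAx\in\mathbb Cx$, so $N^2Ax=0$. For $j=2$ it then says $Nw_2=\frac2m\operatorname{tr}(AN^2)x$. Pairing with $Ax$, and using $s_2=0$ and (6), we get
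$$0=\langle w_2,NAx\rangle=\tfrac2m\left(\tfrac12-\tfrac1m\right)s_1^3.$$
So $\langle Ax,x\rangle=0$ for every null $x$. Hence $A=cI$, and $\Phi^2=c$ on $\mathcal S_0$.

Suppose $c=0$. Then $\Phi$ is traceless on $\mathcal S_0$, so $\operatorname{tr}\Phi=\rho$. On the other hand, use the orthonormal basis $\hat e_i$, $\sqrt2\,e_i\odot e_j$ $(i<j)$ of $\mathcal S$. By (1),
$$\operatorname{tr}\Phi=-\sum_{i<j}\langle J(e_i)e_j,e_j\rangle=-m\rho/2.$$
So $\rho=0$ and $\Phi^2=0$ on $\mathcal S$. This is case (3) of the theorem.

From now on $c\ne0$, and we rescale $R$ by a complex number so that $c=1$. Let $\Psi=\Phi$ on $\mathcal S_0$ and $\Psi(I)=I$. Then $\Psi$ is a trace-preserving isometric involution of $\mathcal S$, and $\Psi(P_\sigma)$ has constant characteristic polynomial. Define
$$X*Y=\Psi(\Psi X\circ\Psi Y),\qquad T(X,Y,Z)=\operatorname{tr}((X*Y)Z)=\operatorname{tr}(\Psi X\,\Psi Y\,\Psi Z).$$
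The form $T$ is symmetric. The powers for $*$ are $X^{*j}=\Psi((\Psi X)^j)$.

### Step 2. $J(x)^2=0$ for null $x$

The set $\mathcal C=\{\hat x:x\ne0,\ Q(x)=0\}$ is a complex submanifold of $\mathcal S$. Its tangent space at $\hat x$ is $x\odot x^\perp$. Since all $s_j$ vanish, (5) says that every vector field $X\mapsto X^{*j}$ is tangent to $\mathcal C$.

Suppose $N=J(x)$ satisfies $N^d\ne0=N^{d+1}$ with $d\ge2$. Then $(N+tN^d)^d=N^d$. So
$$\Psi(N+tN^d)=x\odot(x+tw_d)$$
is an integral curve of $X\mapsto X^{*d}$, and it stays in $\mathcal C$ for small $t$. It therefore has rank one, which forces $w_d\in\mathbb Cx$. As $\Psi$ is injective, $N^d$ is a nonzero multiple of $N$. This contradicts nilpotency.

Thus $\hat x*\hat x$ vanishes on the null cone, and
$$\hat x*\hat x=Q(x)K(x)$$
for a quadratic map $K:V_{\mathbb C}\to\mathcal S$. Differentiating at a null $x$ gives
$$\hat x*(x\odot v)=\tfrac12\langle x,v\rangle K(x).\tag{7}$$

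### Step 3. $\langle K(x)y,y\rangle=0$ on null pairs

Take an independent null pair. Put $Y=\hat x*\hat y$ and $\kappa=\frac12\langle K(x)y,y\rangle$. By (7),
$$\langle Yx,v\rangle=T(\hat x,\hat y,x\odot v)=\kappa\langle x,v\rangle,$$
so $Yx=\kappa x$. By symmetry $y$ is an eigenvector of $Y$. So is $x+y$, since $Y=\hat x*\widehat{x+y}$ by (7). Therefore $Y=\kappa$ on $W=\operatorname{span}(x,y)$. Being self-adjoint, $Y$ preserves $W^\perp$ and acts as $\kappa$ on $V_{\mathbb C}/W^\perp$.

For $P$ as in (2), the coefficient of $st$ in $T(P,P,P)$ vanishes. This says
$$2\kappa+\operatorname{tr}(YP_\tau)=0.$$
If $k=2$, then $\kappa=0$.

If $k\ge3$, then $0<k-2<m-4$. By Lemma 2, $Y$ induces a scalar $\kappa'$ on $W^\perp/W\cong U$. Also $\Psi Y=\frac12(J(x)+J(y))^2$ is nilpotent, so $\operatorname{tr}Y=\operatorname{tr}Y^2=0$. Hence
$$4\kappa+(m-4)\kappa'=0=4\kappa^2+(m-4)\kappa'^2,$$
and again $\kappa=0$.

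### Step 4. A quadratic equation for $\Psi\hat x$

By Step 3 and Lemma 1,
$$K(x)=x\odot Dx+\langle Bx,x\rangle I+Q(x)F.$$
We show that $D,B,F$ are scalar. Write $\equiv$ for equality modulo $\mathbb CI$.

Let $H$ be the self-adjoint part of $D+B+F$. Then $T(\hat x,\hat x,\hat x)=Q(x)^2\langle Hx,x\rangle$. Taking gradients and dividing by $Q$ gives
$$6K(x)x=4\langle Hx,x\rangle x+2Q(x)Hx.$$
So every non-null $x$ is an eigenvector of $3D+6F-2H$, and this operator is scalar. In particular $D$ is self-adjoint, and
$$D+4F-2B\equiv0.$$

Next, $\operatorname{tr}(\hat x*\hat x)=Q(x)^2$ gives $\operatorname{tr}K=Q$, so
$$D+mB\equiv0.$$

Finally, let $x$ be a standard Gaussian vector in $V_0$. Then
$$\mathbb E[\operatorname{tr}(X\hat x)\operatorname{tr}(Y\hat x)]=\operatorname{tr}X\operatorname{tr}Y+2\operatorname{tr}XY,$$
so $\Psi\otimes\Psi$ fixes $\mathbb E[\hat x\otimes\hat x]$. Hence $\mathbb E[(\Psi\hat x)^2]=\mathbb E[\hat x^2]$ is scalar. Its image under $\Psi$ is $\mathbb E[QK]=(m+2)(D+(\operatorname{tr}B)I+mF)$. Thus
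$$D+mF\equiv0.$$

The three relations give $(1-2/m)D\equiv0$, so $D,B,F$ are scalar. There are therefore constants $\alpha,\beta$ with
$$(\Psi\hat x)^2=\alpha\Psi\hat x+\beta I\qquad\text{whenever }Q(x)=1.\tag{8}$$

### Step 5. Reduction to $k=2$

Suppose $k\ge3$, so that $k\le m-3$. For an orthonormal basis put $t_{ijl}=T(\hat e_i,\hat e_j,\hat e_l)$. By (8), $t_{iij}=\beta+\alpha\delta_{ij}$. Since $T(P_\sigma,P_\sigma,P_\sigma)$ is constant, the sum of $t_{ijl}$ over the $3$-subsets of a $k$-subset depends neither on the $k$-subset nor on the basis.

For $3\le k\le m-3$, the inclusion matrix of $3$-subsets in $k$-subsets of an $m$-set has rank $\binom m3$ [Go]. So $t_{ijl}$ has a single value for distinct $i,j,l$, independent of the basis.

Operators that are diagonal in some orthonormal basis are dense in $\mathcal S$. Hence $T$ is $O(V_{\mathbb C})$-invariant. Then $*$ is equivariant, and $\operatorname{tr}(\Psi X)^j=\operatorname{tr}X^{*j}$ is invariant. So, whatever $k$ is, $\Psi(P_\sigma)$ has constant characteristic polynomial on nondegenerate $2$-planes.

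### Step 6. $\Psi\hat x$ has a simple eigenvalue

For $Q(x)=1$ we have $\operatorname{tr}\Psi\hat x=\operatorname{tr}(\Psi\hat x)^2=1$, so $\Psi\hat x$ has more than one eigenvalue. By (8),
$$\Psi\hat x=a\Pi(x)+bI,$$
where $a\ne0$ and $b$ are constants and $\Pi(x)$ is an orthogonal projector. Its rank $r$ is determined by the trace, and we may arrange $1\le r\le m/2$. Put $\Theta X=(\Psi X-b(\operatorname{tr}X)I)/a$, so that $\Theta\hat x=\Pi(x)$. We show $r=1$ by a Stiefel–Hopf type argument; compare the use of Stiefel–Whitney classes in [St].

Fix a unit $e\in V_0$, and let $E=\operatorname{im}\Pi(e)$ and $E'=\ker\Pi(e)$. For a unit $y\in V_0\cap e^\perp$ put
$$C_y=\Theta(e\odot y),\qquad M_y=\tfrac12\Theta(\hat e+\hat y).$$
The operators $M_y\pm C_y=\Pi((e\pm y)/\sqrt2)$ are projectors, so $C_y^2=M_y-M_y^2$. By Step 5, $C_y^2$ has constant characteristic polynomial. It has an eigenvalue $\nu\ne0$, since $\operatorname{tr}C_y^2=1/(2a^2)$. Differentiating $\Pi^2=\Pi$ at $e$ shows that $C_y$ maps $E$ to $E'$ and $E'$ to $E$.

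The generalized $\nu$-eigenspaces of $C_y^2$ therefore form a bundle $Z\oplus Z'$ over $\mathbb{RP}^{m-2}$, with $Z\subset E$ and $Z'\subset E'$ nondegenerate. Choose a polynomial $f$ with $tf(t)^2\equiv1\bmod(t-\nu)^m$. Then $C_yf(C_y^2)$ is a self-adjoint involution of $Z_y\oplus Z_y'$. It restricts to an isometry $Z_y\to Z'_y$ that is odd in $y$.

Let $G\subset Z$ be a maximal positive subbundle for $\operatorname{Re}\langle\,,\rangle$. Its real rank $n$ satisfies $1\le n\le r$. Projecting onto a maximal positive subspace of $E$ embeds $G$ in a trivial bundle of rank $r$. Using the odd isometry first, we likewise embed $G\otimes L$ in a trivial bundle of rank $m-r$.

Suppose $r\ge2$. Then both trivial bundles have rank at most $m-2$. A subbundle of such a bundle has total Stiefel–Whitney class $1$, because the Whitney product formula then holds in $\mathbb F_2[\theta]$ without truncation. So $w(G)=w(G\otimes L)=1$. But $w(G)=1$ implies $w_n(G\otimes L)=\theta^n\ne0$. This contradiction proves $r=1$.

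### Step 7. Conclusion

The polynomial matrix $\Theta\hat x$ is symmetric of rank one. By unique factorization it equals $f(x)\widehat{v(x)}$, with $f,v$ homogeneous polynomials and $\deg f+2\deg v=2$. The vector $v$ is not constant, since $\Psi$ is injective. So $\Theta\hat x=\widehat{\gamma x}$ with $\gamma$ linear, and taking traces shows that $\gamma$ is orthogonal. Undoing the rescaling of $R$, we have
$$J(x)=\lambda\,\widehat{\gamma x}+\mu Q(x)I,\qquad\lambda\ne0.$$
The identity $J(x)x=0$ becomes $\lambda\langle\gamma x,x\rangle\gamma x=-\mu Q(x)x$.

If $\mu\ne0$, then $\gamma$ is scalar and $J(x)=\mu(Q(x)I-\hat x)$. This is case (1).

If $\mu=0$, then $\gamma$ is skew-adjoint and $\gamma^2=-I$. The bilinear form $\sqrt\lambda\langle\gamma x,y\rangle$ has real square on $V\times V$. So the product of its real and imaginary parts vanishes, and one of them is identically zero. Thus $\gamma$ is a complex multiple of a real map $\varphi$, which we scale so that $\varphi^2=\pm I$. This is case (2).

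Conversely, in these two cases $J(\sigma)$ is a fixed multiple of $kI-P_\sigma$ or of $\varphi P_\sigma\varphi^{-1}$, so its characteristic polynomial is constant. ∎

## 4. Proof of Theorem B

The manifold is Einstein, so $\rho$ is constant by Schur's lemma. Cases (1) and (2) of Theorem A have $\rho\ne0$. Hence if $\rho=0$, case (3) holds everywhere.

Suppose $\rho\ne0$ and the curvature is not constant. Then $R=\lambda R_\varphi$ with $\varphi^2=\varepsilon I$ on a nonempty open set. Since $\rho=-\varepsilon\lambda$ and $R(x,y,y,x)=\lambda\omega(x,y)^2$, both $\lambda$ and $\varepsilon$ are locally constant. Locally $\omega$ can be chosen smooth: fix its sign by $\omega(x_0,y_0)>0$ for suitable local fields $x_0,y_0$, and polarize $\omega(x,y)^2$.

Write $\omega_v=\nabla_v\omega$. The second Bianchi identity
$$\nabla R(x,y,y,w;x)+\nabla R(x,y,w,x;y)+\nabla R(x,y,x,y;w)=0$$
reads
$$\omega_x(x,y)\omega(w,y)+\omega_y(x,y)\omega(x,w)+\omega(x,y)\big[\omega_x(w,y)+\omega_y(x,w)-2\omega_w(x,y)\big]=0.\tag{9}$$
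As $\omega$ is nondegenerate, (9) shows that $\omega(x,y)=0$ implies $\omega_x(x,y)=0$. So $(\nabla_x\varphi)x$ is a multiple of $\varphi x$. It is also orthogonal to $\varphi x$, by differentiating $Q(\varphi x)=-\varepsilon Q(x)$. It therefore vanishes for non-null $x$, and hence for all $x$.

Thus $\nabla\omega$ is totally skew, and (9) becomes $-4\omega(x,y)\omega_w(x,y)=0$. So $\varphi$ is parallel. It then commutes with $R(x,y)$, which gives
$$R(x,y,\varphi y,\varphi x)=-\varepsilon R(x,y,y,x).$$
Since $m\ge4$, we can choose non-null $x,y$ with $y\perp x,\varphi x$. The right side is then $0$, while the left side is $\frac\lambda3Q(x)Q(y)\ne0$. This is a contradiction. ∎

## 5. Proof of Theorem C

Let $\Sigma=S^{n-1}$ with $n\ge2$. Call a nonzero real subbundle $E$ of a trivial bundle over $\Sigma$ *separated* if $E_x\cap E_{-x}=0$ for all $x$. Part (a) of the next lemma is Szabó's argument [Sz], as used in [GIS].

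**Lemma 3.** *(a) The bundle $T\Sigma\subset\Sigma\times\mathbb R^n$ has no separated subbundle.*

*(b) If $E\subset\Sigma\times\mathbb R^d$ is separated, and either $n\ge3$ or $E$ is trivial, then $d>n$.*

*Proof.* A separated bundle $E$ is trivial away from a point $x_0$, so it has a section $s$ that vanishes at most at $x_0$. The maps $F_\pm(x)=s(x)\pm s(-x)$ vanish nowhere. The map $F_+$ is even and $F_-$ is odd. Recall that even self-maps of $\Sigma$ have even degree, and odd ones have odd degree.

(a) Here $F_+$ is a nowhere zero tangent field. So $F_+/|F_+|$ is homotopic to the identity, which is impossible.

(b) Suppose $d\le n$. We may assume $d=n$. It suffices to join $F_+$ to $F_-$ through nowhere zero maps. If $E$ is trivial, choose $s$ without zeros and use $s(x)+ts(-x)$ for $-1\le t\le1$.

If $n\ge3$, then $\operatorname{rank}E+1\le n/2+1<n$. Choose $v\notin E_{x_0}\oplus\mathbb Rs(-x_0)$. Then $v\notin E_x\oplus\mathbb Rs(-x)$ for all $x$ in a neighbourhood of $x_0$. Let $\chi$ be a bump function supported there, with $\chi(x_0)=1$. The homotopy
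$$s(x)+ts(-x)+(1-t^2)\chi(x)v,\qquad -1\le t\le 1,$$
vanishes nowhere. ∎

Now let $\nabla R$ be Szabó. For each $j$, an identity $\operatorname{tr}S(x)^{2j}=c_jQ(x)^{3j}$ holds on an open subset of $V$, hence on $V_{\mathbb C}$. So on the unit sphere $\Sigma$ of $V_0$, the eigenvalues of $S(x)$ lie in a finite set. By connectedness, the characteristic polynomial is constant on $\Sigma$.

Suppose $\lambda\ne0$ is an eigenvalue. The generalized eigenspaces $E_\lambda(x)\subset V_{\mathbb C}$ form a bundle over $\Sigma$. Each is nondegenerate, and is orthogonal to $x$ and to $E_\lambda(-x)=E_{-\lambda}(x)$.

Let $G\subset E_\lambda$ be a maximal positive subbundle for $\operatorname{Re}\langle\,,\rangle$. It is nonzero, and $G_x\oplus G_{-x}$ is positive definite. So the projection $V_0\oplus iV_0\to V_0$ is injective on $G_x\oplus G_{-x}$. It maps $G$ to a separated subbundle of $T\Sigma$, contradicting Lemma 3(a).

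Hence $S(x)^m=0$ on $V_0$, and therefore on $V_{\mathbb C}$. The converse is immediate. ∎

## 6. Theorem D: the obstructions

Let $\nabla R\ne0$ be spacelike Jordan Szabó. The preceding proof uses only one nonempty pseudo-sphere, so $S(x)$ is nilpotent. It is nonzero for every $x\in S^+$, since otherwise $S$ would vanish on an open set. If $q=1$, then $x^\perp$ is definite, which is impossible. So $q\ge2$.

As in [GIS], split $V=V^+\oplus V^-$ orthogonally into positive and negative definite parts, with projections $\pi^\pm$. Let $\Sigma$ be the unit sphere of $V^+$. The spaces $\operatorname{im}S^j$ $(j\geq1)$ and $Z=\ker S\cap\operatorname{im}S$ form bundles over $\Sigma$. They lie in $x^\perp$ and descend to $\mathbb{RP}^{q-1}$.

**Observation.** *Let $W$ be a bundle over $\Sigma$ with $W_x=W_{-x}\subset x^\perp$, on which the metric is positive semidefinite. Then $W$ has no separated subbundle. Every continuous symmetric form $\beta$ of constant rank on $W$ with $\beta_{-x}=-\beta_x$ is zero.*

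Indeed, $\pi^+$ embeds $W$ in $T\Sigma$, so Lemma 3(a) gives the first claim. If $\beta\ne0$, its positive and negative indices are equal, since $\Sigma$ is connected. A maximal $\beta$-positive subbundle is then separated.

**Jordan blocks.** On $\operatorname{im}S^j$ the formula $\beta_j(S^jy,S^jz)=\langle S^jy,z\rangle$ defines a nondegenerate symmetric form. It is odd in $x$ when $j$ is odd.

Let $d$ be maximal with $S^d\ne0$, and let $j$ be the largest odd integer with $j\le d$. If $d\ne2$, then $2j>d$, so $\operatorname{im}S^j$ is totally isotropic. This contradicts the Observation. Thus $S^2\ne0=S^3$.

The bundle $Z$ is totally isotropic. Since $Z^\perp=\operatorname{im}S+\ker S$, the radical of $\beta_1|_Z$ is $\operatorname{im}S^2$. The Observation gives $Z=\operatorname{im}S^2$. So there are no blocks of size $2$.

**The inequality $p>q$.** The metric on $\operatorname{im}S$ has radical $Z$. Let $G\subset\operatorname{im}S$ be any nonzero subbundle over $\mathbb{RP}^{q-1}$ with $G\cap Z=0$. Then $S$ maps $G$ injectively into $Z$, and
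$$E_x=\{y+S(x)y:y\in G_x\}$$
is a separated subbundle of $G\oplus SG$. If $G$ were positive definite, then $G\oplus SG$ would be positive semidefinite, contradicting the Observation. Hence $\operatorname{im}S$ is negative semidefinite, and $\pi^-$ is injective on it.

Now take $G$ complementary to $Z$ in $\operatorname{im}S$. Then $\pi^-E$ is a separated subbundle of $\Sigma\times V^-$. Over $\Sigma$ it is isomorphic to $Z$, which embeds in $T\Sigma$. In particular it is trivial if $q=2$. Lemma 3(b) gives $p>q$. This proves D(1).

**Odd $q$.** For odd $q\ge3$ the Euler class of $T\Sigma$ is nonzero, so $T\Sigma$ has no proper nonzero subbundle. Hence $Z\cong L^\perp$ over $\mathbb{RP}^{q-1}$. As $S$ is odd, $G\cong L^\perp\otimes L$. Therefore
$$w(\operatorname{im}S)=(1+\theta)^{-1}(1+\theta)^q=(1+\theta)^{q-1}.$$
Put $s=\lceil\log_2q\rceil$. A complement of $\pi^-(\operatorname{im}S)$ in $V^-$ has rank $p-2(q-1)$ and total class $(1+\theta)^{2^s-q+1}$. Since $2^s-q+1\le q-1$, the top term of this class is nonzero. So $p-2(q-1)\ge2^s-q+1$, which is D(3).

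## 7. Theorem D: the examples

Use coordinates $(u,v,z)\in\mathbb R^q\times\mathbb R^q\times\mathbb R^{p-q}$ and the metric
$$g_0=2\sum du_i\,dv_i-\sum dz_a^2$$
of signature $(p,q)$. Write $\xi,\eta$ for the $u$-components of vectors $x,y$, and $\xi\cdot\eta$ for their Euclidean product. For both metrics in this section, a spacelike $x$ has $\xi\ne0$.

**Proof of D(2).** Let $q$ be even, let $p>q$, and let $\omega$ be a symplectic form on $\mathbb R^q$. Define vectors $a_x,b_x$ by
$$\langle a_x,y\rangle=\omega(\xi,\eta),\qquad \langle b_x,y\rangle=|\xi|^2z_1(y)-(\xi\cdot\eta)z_1(x).$$
Put $S(x)=2a_x\odot b_x$. This operator is self-adjoint and cubic in $x$, and $S(x)x=0$.

Every such map is a Szabó operator. Indeed, the metric $\langle(I+S(x))\,\cdot\,,\cdot\rangle$ near $0$ satisfies the Gauss lemma, so the linear coordinates are normal coordinates. The cubic term of a metric in normal coordinates is $-\frac16\nabla R(\cdot,x,x,\cdot\,;x)$. So $S$ is the Szabó operator of $-\frac16\nabla R$ at the origin.

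For $\xi\ne0$, the vector $a_x$ is nonzero and null, $a_x\perp b_x$, and $Q(b_x)=-|\xi|^4$. So $S(x)$ has rank $2$, $S(x)^2=-|\xi|^4\widehat{a_x}\ne0$, and $S(x)^3=0$. Its Jordan form is thus constant on $S^+$. Together with D(1), this proves D(2). ∎

**Proof of D(4).** The shape of the metric is suggested by the Jordan Osserman examples of Gilkey and Nikčević [GN].

Identify $\mathbb R^q$ with the polynomials of degree less than $q$. The Wronskian $\omega(\xi,\eta)=\xi\eta'-\xi'\eta$ is a skew bilinear map into $\mathbb R^{2q-3}\subset\mathbb R^{p-q}$. For $\xi\ne0$, the kernel of $\omega(\xi,\cdot)$ is $\mathbb R\xi$. Define symmetric forms $h^a$, quadratic in $u$, and a metric $g$ of signature $(p,q)$ by
$$h^a_u(\xi,\xi)=\omega^a(u,\xi)(u\cdot\xi),\qquad g=g_0+\sum z_ah^a_{ij}(u)\,du_i\,du_j.$$

Let $\mathcal V=\operatorname{span}\{\partial_{v_i}\}$. The Koszul formula gives $\nabla\partial_{v_i}=0$, $\nabla_{\partial_{z_a}}\partial_{z_b}=0$, and
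$$\nabla_{\partial_{u_i}}\partial_{z_a}=\tfrac12\sum_jh^a_{ij}\partial_{v_j},\qquad \nabla_{\partial_{u_i}}\partial_{u_j}\equiv\tfrac12\sum_ah^a_{ij}\partial_{z_a}\pmod{\mathcal V}.$$
Give $\partial_u,\partial_z,\partial_v$ the weights $0,1,2$. Computing $R(\cdot,\cdot)\partial_{z_a}$ and using $R(\cdot,\cdot)\partial_{v_i}=0$, we find that all components of $R$ of total weight at least $2$ vanish, and that
$$R(\partial_{u_i},\partial_{u_j},\partial_{u_l},\partial_{z_a})=-\tfrac12(\partial_ih^a_{jl}-\partial_jh^a_{il}).$$

For coordinate fields $X,Y$, the field $\nabla_XY$ involves only weights greater than the sum of their weights. So the components of $\nabla R$ of positive total weight are ordinary derivatives of components of $R$. Those of weight at least $2$ vanish, because nothing depends on $v$ and the displayed components depend only on $u$. It follows that $\langle S(x)y,\partial_{v_i}\rangle=0$ and
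$$\langle S(x)y,\partial_{z_a}\rangle=-\tfrac12\big(\partial_\xi\partial_\eta h^a(\xi,\xi)-\partial_\xi^2h^a(\eta,\xi)\big)=|\xi|^2\omega^a(\xi,\eta).$$

Hence $S=S(x)$ maps the tangent space into $\mathcal V^\perp$, maps $\mathcal V^\perp$ into $\mathcal V$, and kills $\mathcal V$. So $S^3=0$. Moreover
$$\langle S^2y,y\rangle=-|\xi|^4|\omega(\xi,\eta)|^2,$$
so $\operatorname{rank}S^2=q-1$ for spacelike $x$.

The space $\ker S\cap\operatorname{im}S$ contains $\operatorname{im}S^2$. It is totally isotropic in $x^\perp$, which has signature $(p,q-1)$. Its dimension is therefore exactly $q-1$, and $\operatorname{rank}S=2(q-1)$. So at every point and for every spacelike $x$, the nilpotent operator $S(x)$ has $q-1$ blocks of size $3$, and all its other blocks have size $1$. ∎
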